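\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Renewal theorems in the Dickman domain of attraction]{Renewal theorems in the Dickman domain of attraction: uniformity, and necessary and sufficient conditions}
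\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caravenna, Sun and Zygouras proved a sharp renewal theorem for renewal processes attracted to the Dickman subordinator, assuming inter-arrival weights $r(n)\sim \mathsf a/n$ and an exponential weight in a critical window. We strengthen it in two directions. When $n\,r(n)$ is any slowly varying sequence, we prove an asymptotic formula which is uniform over all exponential weights. In the critical window we remove every local assumption on $r$, and we give necessary and sufficient conditions for the sharp renewal theorem. As an application, we obtain exact second moment asymptotics for marginal pinning and directed polymer models, uniformly in the temperature.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Let $r:\N\to[0,\infty)$ satisfy $r(1)>0$. We set $r(m):=0$ for $m\le0$ and $R_x:=\sum_{m\le x}r(m)$. This paper is about the series of convolutions
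\begin{equation}\label{eq:uq}
u_q(n):=\sum_{k\ge0}q^k\,r^{*k}(n),\qquad q>0,\ n\in\N_0,
\end{equation}
in the borderline case when $r(n)$ is roughly $1/n$. It arises as a second moment in marginally relevant disordered systems, see Section~\ref{sec:appl}.

Since $r$ need not be summable, one introduces a cutoff $N$. Let $\tau^{(N)}$ be the renewal process started at $0$ whose steps are distributed as $T^{(N)}$, where
\[
\P(T^{(N)}=m):=\frac{r(m)}{R_N}\,\ind_{\{m\le N\}},\qquad\text{and set}\qquad
U_{N,\lambda}(n):=\sum_{k\ge0}\lambda^k\,\P(\tau^{(N)}_k=n).
\]
Then $U_{N,\lambda}(n)=u_{\lambda/R_N}(n)$ for $n\le N$. The continuum counterpart of $\tau^{(N)}$ is the \emph{Dickman subordinator} $Y$, which has no drift and L\'evy measure $t^{-1}\ind_{(0,1)}(t)\,\dd t$. If $f_s$ is the density of $Y_s$, its weighted renewal density is $G_\theta(t):=\int_0^\infty e^{\theta s}f_s(t)\,\dd s$. In terms of the Volterra functions
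\[
\cV(x):=\int_0^\infty\frac{x^s}{\Gamma(s+1)}\,\dd s,\qquad
\cG(x):=x\,\cV'(x)=\int_0^\infty\frac{x^s}{\Gamma(s)}\,\dd s
\]
and of Euler's constant $\gamma$, one has $G_\theta(t)=t^{-1}\cG(e^{\theta-\gamma}t)$ for $t\in(0,1]$, see \cite[Theorem~1.1]{CSZ}.

Caravenna, Sun and Zygouras \cite[Theorem~1.4]{CSZ} proved that, if $r(n)\sim\mathsf a/n$ and $\lambda_N=1+\frac{\theta+o(1)}{\log N}$ with $\theta\in\R$ fixed, then
\begin{equation}\label{eq:CSZ}
U_{N,\lambda_N}(n)\sim\frac{\log N}{N}\,G_\theta(\tfrac nN)\qquad\text{uniformly for }\delta N\le n\le TN.
\end{equation}
They expected that the constant $\mathsf a$ could be replaced by a slowly varying function. Two further questions are natural. \emph{What replaces \eqref{eq:CSZ} when the weight leaves the critical window?} And, inside the window, \emph{for exactly which sequences $r$ does the theorem hold?} We confirm the expectation and answer both questions.

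\subsection{Main results}
Let $\phi:[1,\infty)\to(0,\infty)$ be slowly varying, and bounded away from $0$ and $\infty$ on compact sets. Throughout the paper we assume that
\begin{equation}\label{eq:Pi}
\lim_{N\to\infty}\frac{R_{xN}-R_N}{\phi(N)}=\log x\quad\forall x>0,
\qquad\text{and we set}\qquad \ell_N:=\frac{R_N}{\phi(N)}.
\end{equation}
Then $\ell_N\to\infty$ and $\ell_N\P(T^{(N)}>xN)\to\log\frac1x$ for $x\in(0,1)$. This is the usual condition for $\tau^{(N)}_{\lfloor s\ell_N\rfloor}/N$ to converge in law to $Y_s$. It is implied by the local condition
\begin{equation}\label{eq:RV}
r(n)\sim\frac{\phi(n)}{n}\qquad\text{as }n\to\infty.
\end{equation}
The sum $\sum_n r(n)$ may be finite or infinite.

Our first result concerns all weights at once. For $z>0$ define
\[
\hat r(z):=\sum_m r(m)e^{-zm},\qquad D(z):=z\sum_m m\,r(m)e^{-zm},\qquad
F(q):=\inf\{z>0:\ q\hat r(z)\le1\}.
\]
The free energy $F(q)$ and the length $n$ determine two parameters:
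\begin{equation}\label{eq:zeta}
\zeta:=\max\Big\{F(q),\frac1n\Big\},\qquad a:=\frac{1/q-\hat r(\zeta)}{D(\zeta)}\ge0.
\end{equation}

\begin{theorem}[Uniform renewal theorem]\label{th:unif}
Assume \eqref{eq:RV}. As $n\to\infty$, uniformly over $q\in(0,\infty)$,
\begin{equation}\label{eq:unif}
u_q(n)\sim\frac{\cG(n\zeta e^{-a})}{q\,D(\zeta)\,n},\qquad\qquad
\sum_{j=0}^nu_q(j)\sim\frac{\zeta}{1-e^{-\zeta}}\,\frac{\cV(n\zeta e^{-a})}{q\,D(\zeta)}.
\end{equation}
\end{theorem}

Assumption \eqref{eq:RV} cannot be weakened here. Indeed, dividing the first relation by $q$ and letting $q\downarrow0$ gives $r(n)\sim D(1/n)/n$, which is \eqref{eq:RV} by \eqref{eq:Dphi} below. Outside the supercritical regime the formulas simplify.

\begin{corollary}[Critical and subcritical weights]\label{cor:sub}
Assume \eqref{eq:RV}, fix $\Theta\in\R$ and set $\theta(n,q):=(R_n-1/q)/\phi(n)$. As $n\to\infty$, uniformly over $q>0$ with $\theta(n,q)\le\Theta$,
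\[
u_q(n)\sim\frac{\cG(e^{\theta(n,q)-\gamma})}{q\,\phi(n)\,n},\qquad\qquad
\sum_{j=0}^nu_q(j)\sim\frac{\cV(e^{\theta(n,q)-\gamma})}{q\,\phi(n)}.
\]
\end{corollary}

In the setting of \eqref{eq:CSZ} we have $\theta(n,\lambda_N/R_N)=\theta-(1+o(1))\log\frac Nn+o(1)$. Since $\cG(e^{-y})\sim y^{-2}$ as $y\to\infty$, it follows that \emph{\eqref{eq:CSZ} holds whenever $n\to\infty$ with $n\le N$}. For $n=o(N)$, only an upper bound is given in \cite{CSZ}.

Theorem~\ref{th:unif} also contains the known results for fixed $q$, see \cite[Chapter~2]{G07}. In particular, if $r$ is a probability and $q=1$, it reduces to Nagaev's theorem $u_1(n)\sim r(n)/(1-R_n)^2$, see \cite{N12,AB16}. Critical windows for positive tail exponents were studied in \cite{S09}. The closest estimates which are uniform in the weight are those of \cite{BTZ}, discussed in Section~\ref{sec:appl}.

\smallskip
We now drop \eqref{eq:RV} and keep only \eqref{eq:Pi}. The analogue of \eqref{eq:CSZ} reads
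\begin{equation}\label{eq:SRT}
U_{N,\lambda_N}(n)\sim\frac{\ell_N}{N}\,G_\theta(\tfrac nN)\quad\text{uniformly for }\delta N\le n\le TN,\text{ for all }0<\delta<T<\infty.
\end{equation}
It turns out that there are exactly two obstructions. The first is arithmetic, and it is excluded by the condition
\begin{equation}\label{eq:A}\tag{A}
\ell_N\big|1-\E[e^{i\xi_NT^{(N)}}]\big|\to\infty\qquad\text{whenever }\xi_N\in[-\pi,\pi]\text{ and }N|\xi_N|\to\infty.
\end{equation}
The second comes from a single big jump, and it is excluded by
\begin{equation}\label{eq:B}\tag{B}
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \frac{N}{\ell_N}\sum_{0\le j\le\delta N}\frac{r(N-j)}{R_N}\,U_{N,1}^{*2}(j)=0.
\end{equation}
For $\delta<\frac12$, this sum is the probability that $\tau^{(N)}$ reaches the point $N$ using a step of size at least $(1-\delta)N$.

\begin{theorem}[Necessary and sufficient conditions]\label{th:iff}
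Under \eqref{eq:Pi} the following are equivalent:
\begin{enumerate}
\item[(a)] relation \eqref{eq:SRT} holds for every $\theta\in\R$ and every sequence $\lambda_N=1+\frac{\theta+o(1)}{\ell_N}$;
\item[(b)] relation \eqref{eq:SRT} holds for $\theta=0$ and $\lambda_N\equiv1$;
\item[(c)] conditions \eqref{eq:A} and \eqref{eq:B} hold.
\end{enumerate}
\end{theorem}

In this case we say that \emph{$r$ satisfies the sharp renewal theorem}. To make the criterion explicit, define for $1\le x\le N$ and $k=1,2$
\[
\rho_N(m):=\frac{m\,r(m)}{\phi(N)},\qquad
H_{k,N}(x):=\Big(\frac1x\sum_{N-x<m\le N}\rho_N(m)^k\Big)^{1/k},\qquad
L_N(x):=1+\frac{R_N-R_x}{\phi(N)}.
\]
When $\phi$ is constant, $L_N(x)$ is comparable to $1+\log\frac Nx$ for large $N$.

\begin{theorem}[Explicit conditions]\label{th:expl}
Assume \eqref{eq:Pi}.
\begin{enumerate}
\item[(i)] Suppose that, for some $\alpha\in[0,2)$ and $C<\infty$,
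\begin{equation}\label{eq:H}
H_{2,N}(x)\le C\,L_N(x)^\alpha\qquad\text{for all integers }1\le x\le N.
\end{equation}
Then $r$ satisfies the sharp renewal theorem if and only if
\begin{equation}\label{eq:P}
\lim_{N\to\infty}\frac1{\phi(N)}\sum_{m\le N,\ p\,\nmid\, m}r(m)=\infty\qquad\text{for every prime }p.
\end{equation}
\item[(ii)] If $r$ satisfies the sharp renewal theorem, then
\[
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \max_{1\le x\le\delta N}\frac{H_{1,N}(x)}{L_N(x)^2}=0.
\]
\end{enumerate}
\end{theorem}

Condition \eqref{eq:H} holds with $\alpha=0$ if $r(n)=O(\phi(n)/n)$. Hence \eqref{eq:RV} implies the sharp renewal theorem for every $\phi$, including the range $n>N$. Here are two examples with $\phi\equiv1$ in which \eqref{eq:RV} fails.
\begin{itemize}
\item Let $r(n)=2/n$ for even $n$ and $r(n)=o(1/n)$ for odd $n$. The sharp renewal theorem holds if and only if $\sum_{n\text{ odd}}r(n)=\infty$. So ordinary aperiodicity is not enough.
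\item Let $r(n)=\frac1n\big(1+(\log n)^\alpha\ind_{\{n\text{ is a power of }2\}}\big)$ with $\alpha>0$. The bound \eqref{eq:H} holds with this exponent $\alpha$, and so does \eqref{eq:P}. The sharp renewal theorem holds for $\alpha<2$ by (i), and it fails for $\alpha\ge2$ by (ii) with $x=1$. So the threshold $2$ in (i) is optimal.
\end{itemize}

Theorems~\ref{th:iff} and~\ref{th:expl} are modelled on the work of Caravenna and Doney \cite[Theorem~1.4 and Proposition~1.7]{CD}, which extends Doney's theorem \cite{D97} and treats a fixed renewal process with tail exponent in $(0,1)$. Their criterion has the form \eqref{eq:B}, but with the convolution square of the renewal measure replaced by its average order. For $\phi\equiv1$, the average order of $U_{N,1}^{*2}(j)/\ell_N^2$ is $1/(j\log^3\frac Nj)$, cf.\ Lemma~\ref{lem:V}. We show that this replacement is not allowed in our setting.

\begin{proposition}[The averaged condition is not sufficient]\label{prop:ex}
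There is a sequence $r$ which satisfies \eqref{eq:Pi} with $\phi\equiv1$, condition \eqref{eq:A} and
\begin{equation}\label{eq:avg}
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ N\bigg\{\frac{r(N)}{\log^2N}+\sum_{1\le j\le\delta N}\frac{r(N-j)}{j\log^3(N/j)}\bigg\}=0,
\end{equation}
but which does not satisfy the sharp renewal theorem.
\end{proposition}

Theorem~\ref{th:iff} concerns triangular arrays. It does not settle the corresponding question for a fixed renewal process of index zero, which is raised in \cite{AB16}.

\smallskip
Let us describe the proofs. As in \cite{CSZ}, we upgrade a weak convergence to a local one by means of an exact formula. Our formula is different: it comes from differentiating a generating function, a classical device in renewal theory (cf.\ \cite{CNW,N12,AB16}). Applying it twice replaces all local estimates on $\P(\tau^{(N)}_k=n)$ by a Cauchy--Schwarz inequality. Supercritical weights are then reached by a maximum principle. For Theorem~\ref{th:iff}, the key step is to deduce a pointwise bound from \eqref{eq:B} by a bootstrap. Condition \eqref{eq:A} gives convergence of Fourier transforms, and we turn this into pointwise convergence by the usual circle method estimate for a triple convolution.

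\subsection{Organization of the paper}
Section~\ref{sec:appl} contains the applications and Section~\ref{sec:prel} some preliminary results. Theorems~\ref{th:unif}, \ref{th:iff} and~\ref{th:expl} are proved in Sections~\ref{sec:unif}, \ref{sec:iff} and~\ref{sec:expl}. Proposition~\ref{prop:ex} is proved in Appendix~\ref{sec:ex}.

\section{Applications to disordered systems}\label{sec:appl}

Let $X$ and $S$ be simple random walks on $\Z$ and $\Z^2$. Let $\omega$ be a family of i.i.d.\ variables with zero mean, unit variance and $\mathsf c(\beta):=\log\bbE[e^{\beta\omega}]<\infty$ for all $\beta>0$. The partition functions of the constrained pinning model and of the point-to-plane directed polymer are
\[
Z_n^\beta:=\E\Big[e^{\sum_{j=1}^{n-1}(\beta\omega_j-\mathsf c(\beta))\ind_{\{X_{2j}=0\}}}\ind_{\{X_{2n}=0\}}\Big],\qquad
\boldsymbol Z_n^\beta:=\E\Big[e^{\sum_{j=1}^{n}(\beta\omega_{j,S_j}-\mathsf c(\beta))}\Big].
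\]
Set $r(n):=\big(4^{-n}\binom{2n}{n}\big)^2\sim\frac1{\pi n}$ and $q=\sigma_\beta^2:=e^{\mathsf c(2\beta)-2\mathsf c(\beta)}-1$. By \cite[Section~3.2 and Appendix~A.2]{CSZ},
\[
\bbE[(Z_n^\beta)^2]=\frac{u_q(n)}{q},\qquad \bbE[(\boldsymbol Z_n^\beta)^2]=\sum_{j=0}^nu_q(j).
\]
Thus \eqref{eq:unif} gives both second moments, uniformly over $\beta>0$. We spell this out using the parameter $\theta:=\pi R_n-\pi/\sigma_\beta^2$ of \cite{BCT}.

\begin{theorem}[Second moments at all temperatures]\label{th:appl}
Let $n\to\infty$ and $\beta=\beta_n>0$. If $\theta$ stays bounded from above, then
\[
\bbE[(Z_n^\beta)^2]\sim\frac{\pi\,\cG(e^{\theta-\gamma})}{\sigma_\beta^4\,n},\qquad
\bbE[(\boldsymbol Z_n^\beta)^2]\sim\frac{\pi\,\cV(e^{\theta-\gamma})}{\sigma_\beta^2}.
\]
If $\theta\to+\infty$, then, with $F=F(\sigma_\beta^2)$,
\[
\bbE[(Z_n^\beta)^2]\sim\frac{F\,e^{nF}}{\sigma_\beta^4\,D(F)},\qquad
\bbE[(\boldsymbol Z_n^\beta)^2]\sim\frac{F\,e^{nF}}{(1-e^{-F})\,\sigma_\beta^2\,D(F)}.
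\]
\end{theorem}

\begin{proof}
The first part is Corollary~\ref{cor:sub} with $\phi\equiv1/\pi$. If $\theta\to+\infty$, then \eqref{eq:Dphi} below gives $q\hat r(x/n)>1$ eventually, for each $x>0$. Hence $nF\to\infty$, and we conclude by Theorem~\ref{th:unif} and \eqref{eq:Vas}.
\end{proof}

The case of convergent $\theta$ is in \cite{CSZ}, and the growth rate $F$ is discussed in \cite{BN}. Berger, Turchi and Zygouras \cite[Proposition~1.6]{BTZ} bound the variance of $\boldsymbol Z_n^\beta$ from above and below by expressions $c\log(1+n)\,\cV(c'e^\theta)$, for all $n$ and $\beta\in(0,1)$, with different constants on the two sides. They also allow starting points spread over a ball, which we do not consider. Since $\cV$ grows exponentially, such bounds determine only the order of the logarithm of the second moment when $\theta\to+\infty$.

\section{Preliminary results}\label{sec:prel}

We denote by $c,C$ positive constants which may change from line to line. They may depend on $r$, $\phi$ and on the parameters fixed in the statement being proved. Any further dependence is indicated.

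\subsection{Regular variation}
Potter's bound \cite[Theorem~1.5.6]{BGT} gives
\begin{equation}\label{eq:Potter}
\phi(x)/\phi(y)\le C\max\{x/y,\,y/x\}^{1/4}\qquad\forall x,y\ge1.
\end{equation}
By monotonicity, \eqref{eq:Pi} holds locally uniformly in $x$ and for real $N$. Hence, for some $x_0\in\N$ which we take to be a power of $2$,
\begin{equation}\label{eq:incr}
R_y-R_{y/2}\le C\phi(y)\quad\forall y\ge1,\qquad\phi(y)\le2(R_{2y}-R_y)\quad\forall y\ge x_0.
\end{equation}
Summing the first bound over dyadic blocks and using \eqref{eq:Potter}, we get
\begin{equation}\label{eq:mass}
\sum_{m\le y}m\,r(m)\le Cy\,\phi(y),\qquad\text{hence}\qquad
\sum_{m\le tN}\rho_N(m)\le CN\max\{t^{3/4},t^{5/4}\}.
\end{equation}
By \eqref{eq:Pi}, the measure $\frac1N\sum_m\rho_N(m)\delta_{m/N}$ converges vaguely on $(0,\infty)$ to Lebesgue measure, and \eqref{eq:mass} controls it near $0$ and $\infty$. So for every bounded, piecewise continuous and exponentially decaying $h$,
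\begin{equation}\label{eq:Leb}
\frac1N\sum_m\rho_N(m)\,h(\tfrac mN)\to\int_0^\infty h(t)\,\dd t.
\end{equation}
The choices $h(t)=e^{-t}$ and $h(t)=(\ind_{\{t\le1\}}-e^{-zt})/t$ give, as the real variable $N$ tends to $\infty$,
\begin{equation}\label{eq:Dphi}
D(1/N)\sim\phi(N),\qquad\frac{R_N-\hat r(z/N)}{\phi(N)}\to\gamma+\log z\quad\forall z>0.
\end{equation}

\subsection{The limiting functions}
For $a\in\R$ and $z>e^{-a}$, Fubini's theorem gives
\begin{equation}\label{eq:VLap}
\int_0^\infty e^{-zt}\,\dd_t\cV(e^{-a}t)=\frac1{a+\log z},\qquad
\int_0^\infty e^{-zt}\,\dd_t\cG(e^{-a}t)=\frac1{(a+\log z)^2}.
\end{equation}
We also have
\begin{equation}\label{eq:Vas}
\cV(e^{-y})\sim y^{-1},\qquad\cG(e^{-y})\sim y^{-2},\qquad\cV(y)\sim e^y,\qquad\cG(y)\sim ye^y\qquad\text{as }y\to\infty.
\end{equation}
The first two relations follow by rescaling $s$. The third is classical \cite[\S18.3]{EMOT}. The fourth follows from the third, because $\cV'(y)-\cV(y)=\int_{-1}^0y^s\,\Gamma(s+1)^{-1}\dd s$ is bounded for $y\ge1$.

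Let $\Phi(z):=\int_0^1(1-e^{-zt})\,t^{-1}\dd t$. The Laplace transform of $G_\theta$ is $1/(\Phi(z)-\theta)$ when $\Phi(z)>\theta$, which holds for large $z$. By \cite[Theorem~1.1 and Appendix~B]{CSZ} we have $tf_s(t)=s\,\P(t-1<Y_s\le t)$. Since $G_\theta^{*2}=\int_0^\infty se^{\theta s}f_s\,\dd s$, this yields
\begin{equation}\label{eq:Gid}
t\,G_\theta(t)=\int_{(t-1)^+}^tG_\theta^{*2}(x)\,\dd x.
\end{equation}
In particular $G_\theta$ is continuous on $(0,\infty)$. It is positive on $(0,1]$, hence everywhere by \eqref{eq:Gid}.

\subsection{Three tools}
We use the continuity theorem in the following form \cite[\S XIII.1, Theorem~2a]{F}: if the Laplace transforms of measures on $[0,\infty)$ converge, for all large $z$, to that of a limiting measure, then the distribution functions converge at continuity points. We also use Young's inequality
\begin{equation}\label{eq:Young}
\|f*g*h\|_\infty\le\|f\|_2\,\|g\|_2\,\|h\|_1.
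\end{equation}
The third tool is the exact formula mentioned in the introduction.

\begin{lemma}\label{lem:id}
Let $\nu:\N\to[0,\infty)$ and $c>0$. Set $v:=\sum_{k\ge0}c^{-k-1}\nu^{*k}$ and $\rho(m):=m\,\nu(m)$. Then
\begin{equation}\label{eq:id}
n\,v^{*k}(n)=k\,\big(\rho*v^{*(k+1)}\big)(n)\qquad\forall k\in\N,\ n\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
Apply $x\frac{\dd}{\dd x}$ to the formal power series $\sum_nv^{*k}(n)x^n=(c-\sum_m\nu(m)x^m)^{-k}$.
\end{proof}

\section{Proof of Theorem~\ref{th:unif}}\label{sec:unif}

In this section we assume \eqref{eq:RV}. To prove a uniform statement, it suffices to show that every admissible sequence of pairs $(n,q)$ with $n\to\infty$ has a subsequence along which the statement holds.

\subsection{Critical and subcritical weights}

\begin{proposition}\label{prop:sub}
Let $n\to\infty$, and let $q,\zeta>0$ vary in such a way that $n\zeta\to x\in(0,\infty)$ and $a:=(1/q-\hat r(\zeta))/D(\zeta)\to a_0\in(-\infty,+\infty]$. Then
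\[
qD(\zeta)\,n\,u_q(n)\sim\cG(n\zeta e^{-a}),\qquad qD(\zeta)\sum_{j\le n}u_q(j)\sim\cV(n\zeta e^{-a}).
\]
\end{proposition}

\begin{proof}
Write $D=D(\zeta)$, so that $D\sim\phi(n)$. Lemma~\ref{lem:id} applies to $v:=qD\,u_q$, with $\rho(m)=m\,r(m)/D$. For $z>e^{-a_0}$, relation \eqref{eq:Dphi} with $N=1/\zeta$ gives eventually
\[
\sum_jv(j)e^{-z\zeta j}=\frac{D}{1/q-\hat r(z\zeta)}=\frac1{a+\log z+o(1)}.
\]
If $a_0<\infty$, put $b:=1$, $A_1(t):=\cV(txe^{-a_0})$ and $A_2(t):=\cG(txe^{-a_0})$. If $a_0=\infty$, put $b:=a$ and $A_1=A_2:\equiv1$. By \eqref{eq:VLap} and the continuity theorem,
\[
b^k\sum_{j\le tn}v^{*k}(j)\to A_k(t)\qquad\text{for }k=1,2\text{ and }t>0.
\]
Moreover $b\,\cV(n\zeta e^{-a})\to A_1(1)$ and $b^2\cG(n\zeta e^{-a})\to A_2(1)$, by continuity or by \eqref{eq:Vas}. This proves the second claim. For the first one we must show that $b^2n\,v(n)\to A_2(1)$.

By \eqref{eq:id}, $n\,v(n)=\sum_{m\le n}\rho(m)\,v^{*2}(n-m)$. Fix $\delta\in(0,\frac12)$. Since $\rho(m)\to1$ uniformly for $\delta n\le m\le n$, these terms contribute $b^{-2}(A_2(1-\delta)+o(1))$. For $m<\delta n$ we apply \eqref{eq:id} again, which gives $v^{*2}(n-m)\le\frac4n(\rho*v^{*3})(n-m)$. By \eqref{eq:Young}, these terms contribute at most
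\[
\frac4n\,\|\rho\ind_{[1,\delta n]}\|_2\,\|\rho\ind_{[1,n]}\|_2\,\Big(\sum_{j\le n}v(j)\Big)^3=\big(4\sqrt\delta+o(1)\big)\frac{A_1(1)^3}{b^3},
\]
where we used Karamata's theorem $\sum_{m\le y}(m\,r(m))^2\sim y\,\phi(y)^2$. Since eventually $b\ge1$, we conclude by letting $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
We may assume that $\theta(n,q)$ has a limit in $[-\infty,\Theta]$. Apply Proposition~\ref{prop:sub} with $\zeta=1/n$. By \eqref{eq:Dphi} we have $D(\zeta)\sim\phi(n)$ and $a=(1+o(1))(\gamma-\theta(n,q)+o(1))$. By continuity or by \eqref{eq:Vas}, we may replace $a$ by $\gamma-\theta(n,q)$ in $\cG(e^{-a})$ and $\cV(e^{-a})$.
\end{proof}

Write $F=F(q)$. If $nF$ stays bounded, then $\zeta\to0$ in \eqref{eq:zeta}, and along a subsequence \eqref{eq:unif} is Proposition~\ref{prop:sub}. It remains to treat the case $nF\to\infty$.

\subsection{Supercritical weights}
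Now $\zeta=F$ and $a=0$. The sequence $p(m):=q\,r(m)e^{-Fm}$ is a probability on $\N$, with mean $\mu=qD(F)/F$ and renewal sequence $\tilde u(j):=e^{-Fj}u_q(j)$. Set $g:=\mu\tilde u$. By \eqref{eq:Vas}, the two relations in \eqref{eq:unif} amount to
\begin{equation}\label{eq:goal}
g(n)\to1,\qquad(1-e^{-F})\sum_{j\le n}e^{-F(n-j)}g(j)\to1.
\end{equation}
We first note that, for all $F>0$,
\begin{equation}\label{eq:gmass}
\sum_je^{-Fj}g(j)=\frac{\mu}{1-\sum_mp(m)e^{-Fm}}\le\frac{C}{1-e^{-F}}.
\end{equation}
For $F\ge1$ this holds because $\mu$ is bounded. For $F\le1$, the middle term equals $F^{-1}D(F)/(\hat r(F)-\hat r(2F))$, and we apply \eqref{eq:Dphi}.

Suppose that the first relation in \eqref{eq:goal} is known for all sequences with $n\to\infty$ and $nF\to\infty$. Then $g(j)\to1$ uniformly for $n/4\le j\le n$. By \eqref{eq:gmass}, the terms $j<n/4$ contribute at most $Ce^{-nF/2}$ to the second expression in \eqref{eq:goal}, so the second relation follows. We prove the first one in two cases.

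\medskip\noindent\textbf{Case 1: $F\to0$.}
Fix $K\ge2$ and set $n_0:=\lfloor2K/F\rfloor$, so that eventually $n>n_0$. Proposition~\ref{prop:sub} with $\zeta=F$ gives
\begin{equation}\label{eq:window}
\max_{K/F\le j\le n_0}|g(j)-1|\le\eps_K+o(1),\qquad\eps_K:=\sup_{x\ge K}\big|x^{-1}e^{-x}\cG(x)-1\big|,
\end{equation}
and $\eps_K\to0$ as $K\to\infty$ by \eqref{eq:Vas}.

For integers $j\le n_0$, let $h(j)$ be the probability that the first point in $[n-n_0,\infty)$ of the renewal process with step law $p$ is $n-j$. Then
\begin{equation}\label{eq:maxpr}
\sum_{j\le n_0}h(j)=1,\qquad g(n)=\sum_{j=0}^{n_0}h(j)\,g(j),\qquad h(j)=\sum_{m>n_0-j}\tilde u(n-j-m)\,p(m),
\end{equation}
where $\tilde u$ vanishes on negative integers. For $m\ge1/F$, relations \eqref{eq:RV}, \eqref{eq:Potter} and \eqref{eq:Dphi} give $r(m)\le CFD(F)$, that is, $p(m)\le C\mu F^2e^{-Fm}$. By the renewal property, the $g$-mass of an interval of length $1/F$ is at most that of $[0,1/F]$, which is at most $C/F$ by \eqref{eq:gmass}. If $j<K/F$, then $n_0-j\ge1/F$ for small $F$. Summing over intervals of length $1/F$, we obtain
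\[
h(j)\le CF\,e^{-F(n_0-j)}\qquad\forall j<K/F,
\]
with $C$ independent of $K$. Therefore
\[
\sum_{j<K/F}h(j)\le Ce^{-K},\qquad\sum_{0\le j<K/F}h(j)\,g(j)\le CKe^{-K}.
\]
Together with \eqref{eq:window} and \eqref{eq:maxpr}, this gives $\limsup|g(n)-1|\le\eps_K+CKe^{-K}$. Now let $K\to\infty$.

\medskip\noindent\textbf{Case 2: $F\to F_\infty\in(0,\infty]$.}
We have $p(m)\le r(m)e^{-F(m-1)}/r(1)\le Ce^{-cm}$, and $p$ converges to a law $p_\infty$ with $p_\infty(1)>0$ (if $F_\infty=\infty$, then $p_\infty=\delta_1$). Hence the analytic functions
\[
Q(z):=\frac{1-\sum_mp(m)z^m}{1-z}=\sum_{j\ge0}z^j\sum_{m>j}p(m)
\]
converge uniformly on a disc of radius larger than $1$. The limit has no zero in the closed unit disc, because $p_\infty(1)>0$. So for some $\eta>0$ we eventually have $|Q|\ge\eta$ on $\{|z|\le1+\eta\}$. Since $Q(1)=\mu$,
\[
\sum_j\Big(\tilde u(j)-\frac1\mu\Big)z^j=\frac{1/Q(z)-1/Q(1)}{1-z},
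\]
and Cauchy's estimate gives $|\tilde u(n)-1/\mu|\le C(1+\eta)^{-n}$. As $\mu$ is bounded, $g(n)\to1$.\qed

\section{Proof of Theorem~\ref{th:iff}}\label{sec:iff}

From now on we only assume \eqref{eq:Pi}. The implication (a)$\Rightarrow$(b) is trivial. We prove (c)$\Rightarrow$(a) and (b)$\Rightarrow$(c).

\subsection{Set-up}
Fix $\theta$ and $\lambda_N$ as in (a), and write $G=G_\theta$. Define
\[
\nu_N:=\frac{r\,\ind_{[1,N]}}{\phi(N)},\qquad\theta_N:=\ell_N\Big(1-\frac1{\lambda_N}\Big)\to\theta,\qquad
v_N:=\frac{\lambda_N}{\ell_N}\,U_{N,\lambda_N}=\sum_{k\ge0}\frac{\nu_N^{*k}}{(\ell_N-\theta_N)^{k+1}}.
\]
Since $G$ is continuous and positive, \eqref{eq:SRT} means that $Nv_N(n)-G(n/N)\to0$ uniformly for $n/N$ in compact subsets of $(0,\infty)$. Let $\Phi_N(z):=\sum_m\nu_N(m)(1-e^{-zm/N})$. For complex $z$ with $\Phi_N(\operatorname{Re}z)>\theta_N$ we have
\begin{equation}\label{eq:vLap}
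\sum_nv_N(n)\,e^{-zn/N}=\frac1{\Phi_N(z)-\theta_N}.
\end{equation}
By \eqref{eq:Leb}, $\Phi_N\to\Phi$ pointwise. The continuity theorem then gives the following extension of \cite[Lemma~6.2]{CSZ}:
\begin{equation}\label{eq:weak}
\sum_nv_N(n)\,\delta_{n/N}\to G(t)\,\dd t\qquad\text{vaguely on }[0,\infty).
\end{equation}

For upper bounds we use a version without cutoff,
\[
\bar v_N:=\frac{u_{1/R_N}}{\ell_N}=\phi(N)\sum_{k\ge0}\frac{r^{*k}}{R_N^{k+1}}.
\]
Lemma~\ref{lem:id} applies to $v_N$ with $\rho=\rho_N\ind_{[1,N]}$, and to $\bar v_N$ with $\rho=\rho_N$. Since $\bar v_N=U_{N,1}/\ell_N$ on $[0,N]$, condition \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:I}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}I_N(\delta)=0,\qquad\text{where}\qquad I_N(\delta):=\sum_{0\le j\le\delta N}\rho_N(N-j)\,\bar v_N^{*2}(j).
\end{equation}
For $M\ge N$, comparing generating functions, we have
\begin{equation}\label{eq:res}
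\frac{\bar v_M}{\phi(M)}\le\frac{\bar v_N}{\phi(N)}=\frac{\bar v_M}{\phi(M)}*\Big(\delta_0+\frac{R_M-R_N}{\phi(N)}\,\bar v_N\Big).
\end{equation}
By \eqref{eq:Dphi}, $\sum_j\bar v_N(j)e^{-j/N}=\phi(N)/(R_N-\hat r(1/N))\to1/\gamma$. Hence, for every $T$,
\begin{equation}\label{eq:Vbar}
\limsup_{N\to\infty}\sum_{j\le TN}\bar v_N(j)<\infty.
\end{equation}
Finally, fix $c\in(0,1)$ with $\log\frac1c>\theta$. For large $N$ we have $R_N-\theta_N\phi(N)\ge R_{\lfloor cN\rfloor}$, and therefore
\begin{equation}\label{eq:dom}
v_N\le C\,\bar v_{\lfloor cN\rfloor},\qquad\rho_N\le C\rho_{\lfloor cN\rfloor}.
\end{equation}

\subsection{Consequences of \eqref{eq:B}}
We state the next two lemmas for $\bar v_N$. By \eqref{eq:dom}, \emph{they also hold for $v_N$}.

\begin{lemma}\label{lem:negl}
Assume \eqref{eq:B}. For all $0<\eta<1<T$,
\[
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \max_{\eta N\le n\le TN}\ \sum_{0\le j\le\delta N}\rho_N(n-j)\,\bar v_N^{*2}(j)=0.
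\]
\end{lemma}

\begin{proof}
Let $M:=\lceil TN\rceil$ and $\delta<\eta/2$. Let $\kappa$ be the convolution square of the bracket in \eqref{eq:res}. Its mass on $[0,M]$ is bounded, by \eqref{eq:Pi} and \eqref{eq:Vbar}. By the equality in \eqref{eq:res}, the sum in the statement is at most
\[
C\sum_{i\le\delta N}\kappa(i)\sum_{j\le\delta N}\rho_M(n-i-j)\,\bar v_M^{*2}(j).
\]
Here $n':=n-i$ lies in $[\eta N/2,M]$. By the inequality in \eqref{eq:res} we have $\bar v_M\le C\bar v_{n'}$, and also $\rho_M\le C\rho_{n'}$. So the inner sum is at most $CI_{n'}(2\delta/\eta)$, with $C$ independent of $\delta$. We conclude by \eqref{eq:I}.
\end{proof}

\begin{lemma}\label{lem:bdd}
Assume \eqref{eq:B}. For all $0<\eta<1<T$,
\[
\limsup_{N\to\infty}\ \max_{\eta N\le n\le TN}N\,\bar v_N(n)<\infty.
\]
\end{lemma}

\begin{proof}
Set $b_N:=\max_{N\le n\le TN}N\bar v_N(n)$ and $b_N^*:=\max_{i\le N}b_i$. The inequality in \eqref{eq:res} gives $N\bar v_N(n)\le C_\eta b_n$ for $\eta N\le n\le N$. So it suffices to show that $(b_N)$ is bounded.

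Let $N$ be large, and write $v=\bar v_N$, $\rho=\rho_N$ and $V:=\sum_{j\le TN}v(j)\le C$. For $\eps\in(0,\frac12)$ split $\rho=\rho'+\rho''$, where $\rho':=\rho\ind_{[1,\eps N)}$. By \eqref{eq:id}, for $N\le n\le TN$,
\begin{equation}\label{eq:split}
Nv(n)\le(\rho'*v^{*2})(n)+(\rho''*v^{*2})(n).
\end{equation}

\smallskip\noindent\textbf{Step 1: small jumps.}
For $N/2\le j\le TN$ we have
\[
v^{*2}(j)\le2V\max_{N/4\le i\le TN}v(i)\le\frac{C\,b_N^*}{N}.
\]
By \eqref{eq:mass}, the first term in \eqref{eq:split} is at most $C\eps^{3/4}b_N^*$, with $C$ independent of $\eps$. We fix $\eps$ so that it is at most $b_N^*/2$.

\smallskip\noindent\textbf{Step 2: large jumps.}
By Lemma~\ref{lem:negl} with $\eta=\eps$, we can fix $\delta>0$ such that $w:=v^{*2}\ind_{[0,\delta N]}$ satisfies
\[
(\rho''*w)(n)\le1\qquad\text{for all }n\le TN\text{ and all large }N.
\]
(The left-hand side vanishes for $n<\eps N$.) Let $\beta_k:=\max_{n\le TN}(\rho''*v^{*k})(n)$. For $k\ge2$ we have the pointwise bound
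\[
v^{*k}\le w*v^{*(k-2)}+\frac{k}{\delta N}\,\rho*v^{*(k+1)}.
\]
Indeed, on $[0,\delta N]$ the first term equals $v^{*k}$, and beyond $\delta N$ the second term dominates $v^{*k}$ by \eqref{eq:id}. Convolving with $\rho''$ and using \eqref{eq:mass}, we obtain
\[
\beta_k\le V^{k-2}+\frac{Ck}{\delta}\,\beta_{k+1}\qquad\forall k\ge2.
\]
This recursion can be stopped. Let $K:=\lceil T/\delta\rceil$. If $K$ nonnegative integers have sum at most $TN$, then one of them is at most $\delta N$. Hence $v^{*2K}\le K\,w*v^{*(2K-2)}$ on $[0,TN]$, and $\beta_{2K}\le KV^{2K-2}$. Going down from $k=2K$ to $k=2$, we get $\beta_2\le C_1$, with $C_1$ independent of $N$.

\smallskip
We have shown that $b_N\le C_1+b_N^*/2$ for all $N\ge N_0$, say. It follows that $b_N^*\le\max\{2C_1,b^*_{N_0}\}$ for all $N$.
\end{proof}

\subsection{The meaning of \eqref{eq:A}}
For an interval $J=(\eta,T]$ with $0<\eta<T<\infty$, set
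\[
d_{N,J}(n):=\Big(v_N(n)-\frac1NG(\tfrac nN)\Big)\ind_J(\tfrac nN),\qquad\hat d_{N,J}(\xi):=\sum_nd_{N,J}(n)\,e^{i\xi n}.
\]

\begin{lemma}\label{lem:four}
Condition \eqref{eq:A} holds if and only if $\|\hat d_{N,J}\|_\infty\to0$ for every such $J$.
\end{lemma}

\begin{proof}
Let $\xi_N\in[-\pi,\pi]$. If $N\xi_N$ converges, then $\hat d_{N,J}(\xi_N)\to0$ by \eqref{eq:weak}. Passing to subsequences, it suffices to consider the case $N|\xi_N|\to\infty$, and to show that $\hat d_{N,J}(\xi_N)\to0$ for all $J$ if and only if
\begin{equation}\label{eq:Phiinf}
|\Phi_N(-iN\xi_N)|=\ell_N\big|1-\E[e^{i\xi_NT^{(N)}}]\big|\to\infty.
\end{equation}

Consider the complex measures $\mathfrak m_N:=\sum_nv_N(n)e^{i\xi_Nn}\delta_{n/N}$. Geometric sums $\sum e^{i\xi_Nn}$ over intervals are $O(1/|\xi_N|)=o(N)$. Approximating $G$ on $J$ by step functions, we see that $\hat d_{N,J}(\xi_N)=\mathfrak m_N(J)+o(1)$.

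Next fix $z_0>0$ with $\Phi(z_0)>\theta$. For $z\ge z_0$, by \eqref{eq:vLap},
\[
\int e^{-zt}\,\mathfrak m_N(\dd t)=\frac1{\Phi_N(z-iN\xi_N)-\theta_N},\qquad
|\Phi_N(z-iN\xi_N)-\Phi_N(-iN\xi_N)|\le\Phi_N(z)=O(1).
\]
So \eqref{eq:Phiinf} holds if and only if these Laplace transforms tend to $0$ at $z=z_0+k$ for all $k\in\N_0$.

By \eqref{eq:weak} and \eqref{eq:vLap}, $e^{-z_0t}|\mathfrak m_N|(\dd t)$ converges weakly to the finite measure $\mathfrak m(\dd t):=e^{-z_0t}G(t)\,\dd t$. Hence, for bounded piecewise continuous $h$,
\[
\limsup_{N\to\infty}\Big|\int h(t)\,e^{-z_0t}\,\mathfrak m_N(\dd t)\Big|\le\|h\|_{L^1(\mathfrak m)}.
\]
The functions $e^{-kt}$ span a dense subspace of $L^1(\mathfrak m)$, and so do the functions $e^{z_0t}\ind_J(t)$. Thus the left-hand side vanishes on the first family if and only if it vanishes on the second one. This is the desired equivalence.
\end{proof}

\subsection{Proof of (c)$\Rightarrow$(a)}
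Fix $0<\eta<1<T$ and write $\rho:=\rho_N\ind_{[1,N]}$, so that $\|\rho\|_1\le CN$. For $\delta\in(0,1)$ define
\[
G^\delta:=G\,\ind_{(\delta,T]},\qquad g^\delta(n):=\frac1NG^\delta(\tfrac nN),\qquad v^\delta:=v_N\ind_{(\delta N,TN]},\qquad d^\delta:=v^\delta-g^\delta.
\]
By Lemma~\ref{lem:bdd}, $\|v^\delta+g^\delta\|_2\le C_\delta N^{-1/2}$ for large $N$.

\medskip\noindent\textbf{Step 1.}
We claim that, for $\eta N\le n\le TN$,
\begin{equation}\label{eq:key}
n\,v_N(n)-\tfrac nNG(\tfrac nN)=\big(\rho*d^\delta*(v^\delta+g^\delta)\big)(n)+e^\delta_N(n),\qquad
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\max_n|e^\delta_N(n)|=0.
\end{equation}
By \eqref{eq:id}, the error term equals
\[
e_N^\delta(n)=\Big\{\big(\rho*(v_N^{*2}-(v^\delta)^{*2})\big)(n)\Big\}+\Big\{\big(\rho*(g^\delta)^{*2}\big)(n)-\tfrac nNG(\tfrac nN)\Big\}.
\]
The first bracket is nonnegative. Let $\delta'\in(2\delta,1)$. For $\delta'N<j\le TN$, Lemma~\ref{lem:bdd} gives
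\[
v_N^{*2}(j)-(v^\delta)^{*2}(j)\le2\sum_{i\le\delta N}v_N(i)\,v_N(j-i)\le\frac{C_{\delta'}}{N}\sum_{i\le\delta N}v_N(i).
\]
So the first bracket is at most
\[
\sum_{j\le\delta'N}\rho_N(n-j)\,v_N^{*2}(j)+C_{\delta'}\sum_{i\le\delta N}v_N(i).
\]
By Lemma~\ref{lem:negl} and \eqref{eq:weak}, this vanishes uniformly in $n$ when we let $N\to\infty$, then $\delta\downarrow0$, then $\delta'\downarrow0$.

We turn to the second bracket. The function $(G^\delta)^{*2}$ is bounded and uniformly continuous on $\R$, and by Riemann sum approximation $N(g^\delta)^{*2}(j)-(G^\delta)^{*2}(j/N)\to0$ uniformly in $j$. By \eqref{eq:Leb} and equicontinuity,
\[
\big(\rho*(g^\delta)^{*2}\big)(n)=\int_0^1(G^\delta)^{*2}(\tfrac nN-x)\,\dd x+o(1)\qquad\text{uniformly for }n\le TN.
\]
By \eqref{eq:Gid}, this integral differs from $\frac nNG(\frac nN)$ by at most $2\int_0^\delta G\cdot\int_0^TG$, which tends to $0$ with $\delta$. This proves \eqref{eq:key}.

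\medskip\noindent\textbf{Step 2.}
For fixed $\delta$, Plancherel's identity and Lemma~\ref{lem:four} give
\[
\|\rho*d^\delta*(v^\delta+g^\delta)\|_2\le\|\rho\|_1\,\|\hat d_{N,(\delta,T]}\|_\infty\,\|v^\delta+g^\delta\|_2=o(N^{1/2}).
\]
We take the $\ell^2$ norm of \eqref{eq:key} over $\eta N<n\le TN$, and we let $N\to\infty$ and then $\delta\downarrow0$. This yields $\|d^\eta\|_2=o(N^{-1/2})$, where $\eta\in(0,1)$ is arbitrary.

\medskip\noindent\textbf{Step 3.}
For fixed $\delta$, Step~2 with $\delta$ in place of $\eta$ and \eqref{eq:Young} give
\[
\|\rho*d^\delta*(v^\delta+g^\delta)\|_\infty\le\|\rho\|_1\,\|d^\delta\|_2\,\|v^\delta+g^\delta\|_2=o(1).
\]
Using \eqref{eq:key} once more, we find that its left-hand side tends to $0$ uniformly for $\eta N\le n\le TN$. This is \eqref{eq:SRT}.\qed

\subsection{Proof of (b)$\Rightarrow$(c)}
Take $\lambda_N\equiv1$, so that $v_N=\bar v_N$ on $[0,N]$. By (b) we have $\|d_{N,J}\|_1\to0$ for every $J$, hence \eqref{eq:A} holds by Lemma~\ref{lem:four}.

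To prove \eqref{eq:B}, we keep the notation above with $T=2$. By (b), $v^\delta=(1+o(1))g^\delta$ uniformly. For $\delta'\in(0,1)$, \eqref{eq:id} gives
\[
I_N(\delta')\le Nv_N(N)-\sum_{\delta'N<j<N}\rho_N(N-j)\,(v^\delta)^{*2}(j).
\]
By (b) and \eqref{eq:Leb}, the right-hand side converges to $G(1)-\int_{\delta'}^1(G^\delta)^{*2}$. Letting $\delta\downarrow0$ and using \eqref{eq:Gid}, we obtain $\limsup_NI_N(\delta')\le\int_0^{\delta'}G^{*2}$. This proves \eqref{eq:I}.\qed

\section{Proof of Theorem~\ref{th:expl}}\label{sec:expl}

Let $(\mathsf X_s)_{s\ge0}$ be the compound Poisson process with L\'evy measure $\nu_N$, whose total mass is $\ell_N$. Conditioning on the number of jumps, we get
\begin{equation}\label{eq:Poisson}
\bar v_N(j)=\int_0^\infty\P(\mathsf X_s=j)\,\dd s,\qquad\bar v_N^{*2}(j)=\int_0^\infty s\,\P(\mathsf X_s=j)\,\dd s\qquad\text{for }j\le N.
\end{equation}

\begin{lemma}\label{lem:V}
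For large $N$ and $1\le x\le N/2$,
\[
\frac{c}{L_N(x)}\le\sum_{j\le x}\bar v_N(j)\le\frac{C}{L_N(x)}.
\]
\end{lemma}

\begin{proof}
The sum is at most $\phi(N)\sum_kR_x^k/R_N^{k+1}=1/(L_N(x)-1)$, and $L_N(x)\ge\frac32$ for large $N$. This gives the upper bound.

For the lower bound, note that $\phi(x)\le C(R_N-R_x)$. For $x\ge x_0$ this follows from \eqref{eq:incr}, and for $x<x_0$ from $R_N-R_x\ge R_{2x_0}-R_{x_0}>0$. By Markov's inequality and \eqref{eq:mass},
\[
\P(\mathsf X_s>x)\le s\sum_{m>x}\nu_N(m)+\frac sx\sum_{m\le x}m\,\nu_N(m)\le Cs\,L_N(x).
\]
It remains to restrict the first integral in \eqref{eq:Poisson} to $s\le1/(2CL_N(x))$.
\end{proof}

\subsection{Proof of (ii)}
Let $x\le\delta N/2$ with $\delta<1$. By Lemma~\ref{lem:V},
\[
\sum_{N-x<n\le N+2x}\ \sum_{j\le\delta N}\rho_N(n-j)\,\bar v_N^{*2}(j)\ \ge\ x\,H_{1,N}(x)\Big(\sum_{j\le x}\bar v_N(j)\Big)^2\ \ge\ c\,x\,\frac{H_{1,N}(x)}{L_N(x)^2}.
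\]
The outer sum has $3x$ terms, and \eqref{eq:B} holds by Theorem~\ref{th:iff}. So the claim follows from Lemma~\ref{lem:negl}.\qed

\subsection{Proof of (i)}
By Theorem~\ref{th:iff}, it suffices to show that under \eqref{eq:H} condition \eqref{eq:B} holds and \eqref{eq:A} is equivalent to \eqref{eq:P}. Since $L_y(y)=1$, the bound \eqref{eq:H} with $x=N=y$ gives
\begin{equation}\label{eq:L2}
\|\rho_N\ind_{[1,y]}\|_2\le C\sqrt y\ \frac{\phi(y)}{\phi(N)}\qquad\forall y,N\in\N.
\end{equation}

\noindent\textbf{Step 1: \eqref{eq:B} holds.}
Let $\delta<\frac14$. By \eqref{eq:H} and Lemma~\ref{lem:V}, the terms $j<x_0$ of $I_N(\delta)$ contribute at most $CL_N(x_0)^{\alpha-2}$, which tends to $0$. We group the other terms in blocks $x/2\le j<x$, where $x$ is a power of $2$ with $x_0<x\le2\delta N$. On such a block $\bar v_N^{*2}\le\frac4x\,\rho_N*\bar v_N^{*3}$, by \eqref{eq:id}. By \eqref{eq:Young}, \eqref{eq:H}, \eqref{eq:L2} and Lemma~\ref{lem:V}, the block contributes at most
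\[
\frac4x\,\|\rho_N\ind_{(N-x,N]}\|_2\,\|\rho_N\ind_{[1,x]}\|_2\,\Big(\sum_{j\le x}\bar v_N(j)\Big)^3\le C\,\frac{\phi(x)}{\phi(N)}\,L_N(x)^{\alpha-3}\le C\int_{L_N(2x)}^{L_N(x)}y^{\alpha-3}\,\dd y.
\]
In the last step we used $\phi(x)/\phi(N)\le2(L_N(x)-L_N(2x))$, which is \eqref{eq:incr}. Summing over $x$, we obtain $\limsup_NI_N(\delta)\le C(1+\log\frac1{4\delta})^{\alpha-2}$, and \eqref{eq:I} follows.

\medskip\noindent\textbf{Step 2: \eqref{eq:A} is equivalent to \eqref{eq:P}.}
For $\xi=2\pi/p$ we have $\ell_N|1-\E[e^{i\xi T^{(N)}}]|\le2\sum_{p\,\nmid\, m}\nu_N(m)$, so \eqref{eq:A} implies \eqref{eq:P}.

Conversely, assume \eqref{eq:P}, and let $\xi_N=2\pi\chi_N$ with $|\chi_N|\le\frac12$ and $N|\chi_N|\to\infty$. It suffices to show that, along some subsequence of any given subsequence,
\begin{equation}\label{eq:psi}
\psi_N:=\sum_m\nu_N(m)\,(1-\cos m\xi_N)\to\infty,
\end{equation}
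because $\psi_N$ is the real part of $\ell_N(1-\E[e^{i\xi_NT^{(N)}}])$. Let $\langle\cdot\rangle$ denote the distance to $\Z$.

Suppose first that $N\langle h\chi_N\rangle\to\infty$ for every $h\in\N$. Fix $i\in\N_0$ and set $y_i:=\lfloor2^{-i}N\rfloor$. By Weyl's criterion, the points $m\chi_N$ with $m\le y_i$ become equidistributed modulo $1$. So $(2\eps+o(1))y_i$ of them satisfy $\langle m\chi_N\rangle\le\eps$. By Cauchy--Schwarz and \eqref{eq:L2}, those in $(y_{i+1},y_i]$ have $\nu_N$-mass at most $C\sqrt\eps+o(1)$, with $C$ independent of $i$. The whole block has mass $\log2+o(1)$. Fix $\eps\in(0,\frac12)$ with $C\sqrt\eps\le\frac12$. Then each block contributes at least $(\log2-\frac12)(1-\cos2\pi\eps)+o(1)$ to $\psi_N$, and \eqref{eq:psi} follows.

Otherwise, along a subsequence, $\chi_N=b/h+O(1/N)$ for a fixed irreducible fraction $b/h$. We have $h\ge2$, since $N|\chi_N|\to\infty$. By \eqref{eq:mass}, replacing $\chi_N$ by $b/h$ changes $\psi_N$ by $O(1)$. If $p$ is a prime dividing $h$, we get
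\[
\psi_N\ge\Big(1-\cos\frac{2\pi}h\Big)\sum_{p\,\nmid\, m}\nu_N(m)-O(1)\to\infty.\qed
\]

\appendix
\section{Proof of Proposition~\ref{prop:ex}}\label{sec:ex}

For $i\in\N$ set $\Lambda_i:=2^i\sqrt i$ and $M_i:=e^{\Lambda_i}$. Let $P(m):=4^i$ for $M_i<m\le M_{i+1}$, and $P(m):=1$ for $m\le M_1$. Since $4^i=\Lambda_i^2/i$, we have $P(m)=o(\log^2m)$. We define $r:=r_1+r_2$, where
\[
r_1(m):=\frac{P(m)}{m}\,\ind_{\{P(m)\mid m\}},\qquad r_2(m):=\frac1{m\log(m+1)}.
\]
For every interval of integers $J\subseteq[1,N]$,
\begin{equation}\label{eq:exint}
\sum_{m\in J}m\,r_1(m)=|J|+O(P(N)).
\end{equation}
By partial summation, $\sum_{m\le N}r_1(m)-\log N$ converges. Also $\sum_{m\le N}r_2(m)-\log\log N$ converges. So \eqref{eq:Pi} holds with $\phi\equiv1$.

\medskip\noindent\textbf{Step 1: \eqref{eq:avg} holds.}
For $j\le N/2$ we have $Nr(N-j)\le CP(N)$. So the first term in \eqref{eq:avg} and the terms $j\le\sqrt N$ contribute $O(P(N)/\log^2N)=o(1)$. By \eqref{eq:exint}, a dyadic block $x/2\le j<x$ with $\sqrt N<x\le2\delta N$ contributes at most $C/\log^3(N/x)$. These bounds add up to $O(1/\log^2\frac1\delta)$.

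\medskip\noindent\textbf{Step 2: \eqref{eq:A} holds.}
Let $N|\xi_N|\to\infty$. We check \eqref{eq:psi} along subsequences.

Suppose that $\log(1+1/|\xi_N|)=o(\log N)$. The sum of $r_2(m)$ over $1/|\xi_N|<m\le N$ then diverges, while the sum of $r_2(m)\cos m\xi_N$ over the same range is bounded, by partial summation. This gives \eqref{eq:psi}.

Otherwise $|\xi_N|\le N^{-\eps}$ along a subsequence, for some $\eps>0$. Fix $\eta\in(0,1)$. On $(\eta N,N]$, the sequence $r_1$ is supported by at most two progressions, whose steps are $o(1/|\xi_N|)$. Partial summation gives
\[
\sum_{\eta N<m\le N}r_1(m)\cos m\xi_N=O\Big(\frac1{\eta N|\xi_N|}\Big)\to0.
\]
Hence $\liminf\psi_N\ge\log\frac1\eta$ for every $\eta$, and \eqref{eq:psi} follows again.

\medskip\noindent\textbf{Step 3: \eqref{eq:B} fails.}
Fix $\delta\in(0,\frac12)$. Let $k$ be large, and let $N$ be the largest multiple of $4^k$ not exceeding $M_{k+1}$. Then $M_k\le\delta N/2$, and $\rho_N(N-j)\ge4^k$ for all multiples $j\le\delta N$ of $4^k$. By \eqref{eq:Poisson},
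\begin{equation}\label{eq:exlow}
I_N(\delta)\ge4^k\int_0^\infty s\,\P\big(\mathsf X_s\in4^k\Z,\ \mathsf X_s\le\delta N\big)\,\dd s.
\end{equation}
Split the jumps of $\mathsf X$ into two independent types, with intensities $r_1$ and $r_2$ on $[1,N]$. For $k/2\le i<k$, let $\mathsf Z_i$ be the sum of the jumps of type $1$ larger than $M_{i+1}$, up to time $s$. Note that $\mathsf Z_i\in4^i\Z$. Let $E_i$ be the event that, up to time $s$:
\begin{itemize}
\item there is no jump of type $2$, and no jump of type $1$ of size at most $M_i$;
\item there is exactly one jump of type $1$ in $(M_i,M_{i+1}]$, and it equals $-\mathsf Z_i$ modulo $4^k$;
\item $\mathsf Z_i\le\delta N/2$.
\end{itemize}
The events $E_i$ are disjoint, and they are contained in the event in \eqref{eq:exlow}.

Let $s\le1/\Lambda_i$. For large $k$ we have three estimates. The jumps of type $2$, together with those of type $1$ in $[1,M_{i+1}]$, have total intensity $\log\log N+\Lambda_{i+1}+O(1)\le3\Lambda_i$. Each residue class modulo $4^k$ contained in $4^i\Z$ has $r_1$-mass in $(M_i,M_{i+1}]$ at least
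\[
4^{i-k}(\Lambda_{i+1}-\Lambda_i)-\frac{4^i}{M_i}\ge\frac12\,4^{i-k}\Lambda_i.
\]
Finally, $\P(\mathsf Z_i>\delta N/2)\le Cs/\delta\le\frac12$ by Markov's inequality and \eqref{eq:exint}. Conditioning on $\mathsf Z_i$, we obtain $\P(E_i)\ge\frac14e^{-3}\,s\,4^{i-k}\Lambda_i$. Inserting this in \eqref{eq:exlow} gives
\[
I_N(\delta)\ge\frac{e^{-3}}{12}\sum_{k/2\le i<k}\frac{4^i}{\Lambda_i^2}=\frac{e^{-3}}{12}\sum_{k/2\le i<k}\frac1i\ \xrightarrow[k\to\infty]{}\ \frac{e^{-3}\log2}{12}.
\]
The limit does not depend on $\delta$, so \eqref{eq:I} fails. By Theorem~\ref{th:iff}, so does the sharp renewal theorem.\qed

\end{document}
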